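\documentclass[a4paper,10pt,fleqn]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\step}[2]{\smallskip\par\noindent$\diamond$\ \textit{Step #1. #2.}\ }
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dt}{\partial_t}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\R^d}}
\newcommand{\fL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\T}}
\newcommand{\PX}{\mathcal{P}(\X)}
\newcommand{\Mb}{\mathcal{M}_b(\X)}
\newcommand{\CPX}{C(\Tb,\PX)}
\newcommand{\Cb}{C_b(\T\times\X)}
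\newcommand{\Cbb}{C_b(\Tb\times\X)}
\newcommand{\cF}{\mathfrak{f}}
\newcommand{\cG}{\mathfrak{g}}
\newcommand{\cR}{\mathcal{R}_0(\alpha,M)}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Elementary proof for a degenerate nonlocal MFG]
{An elementary proof of well-posedness for a degenerate fully nonlinear
nonlocal mean field game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chowdhury, Jakobsen, and Krupski proved existence and uniqueness for a strongly
degenerate, fully nonlinear mean field game (MFG) driven by a pure jump L\'evy
process of order $2\sigma<1$. We give a short, self-contained proof of their
theorem. The main obstacle is uniqueness for a Fokker--Planck equation whose
coefficient is only H\"older continuous and may vanish. We obtain it from Kato's
inequality and Gronwall's lemma, applied to the time integral of the flux. No
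dual equation is solved, and viscosity solutions are not used anywhere. The
argument works whenever the H\"older exponent of the coefficient is at least
$2\sigma$. This enlarges the known range of uniqueness for the MFG, and an
example shows that the new range is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the well-posedness of the mean field game (MFG)
system
\begin{equation}\label{eq:mfg}
 \left\{
 \begin{aligned}
  &-\dt u-F(\fL u)=\cF(m) &&\text{on $\T\times\X$},
     &\quad u(T)&=\cG(m(T)),\\
  &\dt m-\fL^*\big(F'(\fL u)\,m\big)=0 &&\text{on $\T\times\X$},
     &\quad m(0)&=m_0.
 \end{aligned}
 \right.
\end{equation}
Here $\T=(0,T)$, the function $F$ is non-decreasing, and
\begin{equation}\label{eq:L}
 \fL\phi(x)=\int_\X\big(\phi(x+z)-\phi(x)\big)\,\nu(dz)
\end{equation}
is a L\'evy operator of order $2\sigma<1$. Its adjoint $\fL^*$ is given by the
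same formula with $x-z$ in place of $x+z$. No lower bound is imposed on $\nu$,
and $F'$ may vanish, so neither equation regularizes its solutions.

MFG systems describe equilibria in large populations of indistinguishable
players, and go back to Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines
\cite{HMC}. In the game behind \eqref{eq:mfg} each player chooses the speed at
which a L\'evy process is run. For other work on controlled diffusions in MFGs we
refer to \cite{Lacker,BHTY}, for uncontrolled nonlocal diffusions to
\cite{CCDNV,EJ}, and for uncontrolled degenerate ones to \cite{CGPT,SW}.

Problem \eqref{eq:mfg} was introduced by Chowdhury, Jakobsen, and Krupski in
\cite{CJK1}, where its well-posedness is reduced to properties of the
Hamilton--Jacobi--Bellman (HJB) equation
\begin{equation}\label{eq:hjb}
 -\dt u-F(\fL u)=f\quad\text{on $\T\times\X$},\qquad u(T)=g,
\end{equation}
and of the Fokker--Planck (FP) equation
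\begin{equation}\label{eq:fp}
 \dt m-\fL^*(bm)=0\quad\text{on $\T\times\X$},\qquad m(0)=m_0.
\end{equation}
In \cite{CJK2} the same authors verified these properties in the degenerate
case. Most of their effort goes into uniqueness for \eqref{eq:fp}. They solve the
dual equation in the viscosity sense, estimate its solution by doubling the
variables, and improve the H\"older exponent in an infinite iteration until the
solution can serve as a test function. We know of no other proof of their
theorem.

Our aim is to replace this construction by a direct estimate. Let $\mu$ be the
difference of two solutions of \eqref{eq:fp}, and put $v=\int_0^tb\mu\,d\tau$.
The equation says that $\mu=\fL^*v$, and therefore $\dt v=b\fL^*v$ and $v(0)=0$.
Since $b\geq0$, Kato's inequality formally gives
\begin{equation}\label{eq:idea}
 \frac{d}{dt}\int|v|\leq\int b\,\fL^*|v|=\int|v|\,\fL b
 \leq\|\fL b\|_\infty\int|v|.
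\end{equation}
Thus $v=0$ as soon as $\fL b$ is bounded, which is the case when $b$ is H\"older
continuous with exponent above $2\sigma$. A single mollification makes
\eqref{eq:idea} rigorous.

The rest of the theorem is also proved from scratch. Once the small jumps are
removed, \eqref{eq:hjb} and \eqref{eq:fp} become ordinary differential equations
in Banach spaces, and the classical maximum principle and Schauder's theorem
suffice. They replace the viscosity solution theory, the Lyapunov functions, and
the set-valued fixed point theorem used in \cite{CJK1,CJK2}. No result of these
two papers enters our proofs.

The individual tools are well known. Integration in time is Oleinik's device for
the porous medium equation \cite[Chapter~5]{Vazquez}, and estimating a potential
of the difference of two solutions is the idea of Brezis--Crandall \cite{BC}. The
inequality is a nonlocal form of Kato's \cite{Kato}, the mollification error is a
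simple commutator in the spirit of DiPerna--Lions \cite{DL}, and the borderline
exponent is reached by Yudovich's argument \cite{Yudovich}. Truncation of jump
kernels of order at most one is used in \cite[Chapter~4]{Kolokoltsov}. From
\cite{CJK2} we borrow the H\"older estimates for $\fL\phi$ and for solutions of
\eqref{eq:hjb}. From \cite{CJK1} we borrow the form of the Lasry--Lions argument
that needs neither strict convexity nor strict monotonicity.

Section~\ref{sec:main} states the assumptions and results.
Section~\ref{sec:example} shows that our uniqueness condition is optimal, and is
not needed later. Section~\ref{sec:prelim} collects elementary facts about $\fL$.
The MFG system is treated in Section~\ref{sec:mfg}, and the estimate
\eqref{eq:idea} is justified in Section~\ref{sec:fp}.

\section{Main results}\label{sec:main}

We write $B_r=\{|z|<r\}$, $D_z\phi=\phi(\cdot+z)-\phi$, and
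$\pair{\mu}{\phi}=\int\phi\,d\mu$. For $p\in(0,1]$ let
\begin{equation*}
 [\phi]_p=\sup_{z\neq0}\frac{\|D_z\phi\|_\infty}{(1\wedge|z|)^p},
 \qquad \|\phi\|_p=\|\phi\|_\infty+[\phi]_p .
\end{equation*}
This is equivalent to the usual H\"older norm, which is the one used in
\cite{CJK2}. If $\phi$ also depends on $t$, then $D_z$ and $\fL$ act on $x$, and
the norms include a supremum over $t$. The bounded signed measures $\Mb$ carry
the norm $\|\mu\|_0=\sup\{\pair{\mu}{\phi}:\|\phi\|_1\leq1\}$, which metrizes
weak convergence on the set $\PX$ of probability measures. On $\CPX$ we use the
distance $\sup_t\|m_1(t)-m_2(t)\|_0$.

The assumptions and their labels are those of \cite{CJK2}.
\begin{description}\setlength{\itemsep}{0.4\baselineskip}
 \item[(L)] $2\sigma\in(0,1)$, and $\nu$ in \eqref{eq:L} is a non-negative
 measure with $\nu(\{0\})=0$ and $\int(1\wedge|z|)\,\nu(dz)<\infty$. There is
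 $K\geq0$ such that
 \begin{equation*}
  \int_{B_1}\Big(1\wedge\frac{|z|^p}{r^p}\Big)\,\nu(dz)
  \leq\frac{K}{p-2\sigma}\,r^{-2\sigma}
  \quad\text{for all $p\in(2\sigma,1]$, $r\in(0,1)$.}
 \end{equation*}
 \item[(A1)] $F\in C^1(\R)$, $F'\geq0$, and $F'$ is locally H\"older continuous
 with exponent $\gamma\in(0,1]$.\footnote{That is, $\gamma$-H\"older on bounded
 intervals. This is the sense in which the condition
 $F'\in\mathcal{C}^\gamma(\R)$ is applied in \cite[Corollary~5.7]{CJK2}. For
 existence we only use that $F'$ is continuous.}
 \item[(A2)] $F$ is convex.
 \item[(A3)] $m_0\in\PX$.
 \item[(A4)] The maps $\cF:\CPX\to\Cb$ and $\cG:\PX\to C_b(\X)$ are continuous.
 \item[(A5)] The couplings are monotone: for all $m_1,m_2$ in $\CPX$ and $\PX$,
 respectively,
 \begin{align*}
  &\int_0^T\pair{m_1-m_2}{\cF(m_1)-\cF(m_2)}\,dt\leq0,\\
  &\pair{m_1-m_2}{\cG(m_1)-\cG(m_2)}\leq0.
 \end{align*}
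 \item[(R)] For some $\alpha\in(2\sigma,1]$ and $M\geq0$, we have
 $\big(\cF(m),\cG(m(T))\big)\in\cR$ for all $m\in\CPX$. Here $\cR$ is the set of
 pairs $(f,g)$ such that $f$ is uniformly continuous on $\T\times\X$ and
 $\|f\|_\alpha+\|g\|_\alpha\leq M$.
\end{description}

\begin{definition}
A \emph{classical solution} of \eqref{eq:hjb} is a function $u\in\Cbb$ such that
$\dt u$ and $\fL u$ exist and are continuous on $\T\times\X$, and \eqref{eq:hjb}
holds pointwise. Given $b\in\Cb$, a \emph{very weak solution} of \eqref{eq:fp} is
a function $m\in\CPX$ such that
\begin{equation}\label{eq:weak}
 \pair{m(t)}{\phi(t)}-\pair{m_0}{\phi(0)}
 =\int_0^t\pair{m}{\dt\phi+b\fL\phi}\,d\tau
\end{equation}
for all $t\in\Tb$ and $\phi\in C_c^\infty(\Tb\times\X)$. A pair $(u,m)$ is a
\emph{classical--very weak solution} of \eqref{eq:mfg} if $u$ and $m$ are such
solutions with $(f,g)=\big(\cF(m),\cG(m(T))\big)$ and $b=F'(\fL u)$.
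\end{definition}

\begin{theorem}\label{thm:mfg}
Assume {\rm(L)}, {\rm(R)}, {\rm(A1)}, and {\rm(A3)}.
\begin{enumerate}
 \item Under {\rm(A4)}, problem \eqref{eq:mfg} has a classical--very weak
 solution.
 \item Under {\rm(A2)}, {\rm(A5)}, and the condition
 \begin{equation}\label{eq:threshold}
  \frac{2\sigma}{\alpha-2\sigma}\leq\gamma,
 \end{equation}
 it has at most one classical--very weak solution.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:mfg} contains all three parts of \cite[Theorem~2.6]{CJK2}. The
existence statements coincide. For uniqueness, that paper requires
\begin{equation*}
 \frac{2\sigma}{\alpha-2\sigma}\Big(1+\frac1{1-2\sigma}\Big)<\gamma,
 \qquad\text{or}\qquad
 \frac{2\sigma}{\alpha-2\sigma}\Big(1+\frac1{1-\sigma}\Big)<\gamma
\end{equation*}
when $\nu$ is symmetric on $B_1$. Each of these implies \eqref{eq:threshold} with
strict inequality. For $\alpha=\gamma=1$ they allow orders $2\sigma$ up to about
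$0.29$ and $0.31$, while \eqref{eq:threshold} allows $2\sigma\leq\frac12$.
\end{remark}

\subsection*{FP equations with a vanishing H\"older coefficient}
Uniqueness for degenerate FP equations with local diffusion has been studied in
\cite{Figalli,LBL,BR}, among others. The closest result for general Markov
generators that we know of is due to D\"oring, Gonon, Pr\"omel, and Reichmann
\cite{DGPR}. They use random time changes, and take
$b(t,x)=H(x)\tilde b(t,x)$ with $\tilde b$ positive and locally Lipschitz in $t$.
The zero set of $b$ is then fixed in time, which need not be true of
$F'(\fL u)$. As in \cite{CJK2}, we only assume the following.
\begin{description}
 \item[(B)] $b\in\Cb$, $0\leq b\leq B$, and $[b]_\beta<\infty$, for some
 $B\geq0$ and $\beta\in(0,1]$.
\end{description}

\begin{theorem}\label{thm:fp}
Assume {\rm(L)}, {\rm(A3)}, and {\rm(B)} with $\beta\geq2\sigma$. Then problem
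\eqref{eq:fp} has exactly one very weak solution.
\end{theorem}

This extends \cite[Theorem~2.8]{CJK2}, where
$\beta>2\sigma+\frac{2\sigma}{1-2\sigma}$, or
$\beta>2\sigma+\frac{2\sigma}{1-\sigma}$ in the symmetric case.

\section{An example of a degenerate MFG with two solutions}\label{sec:example}

The model case of \cite[Section~3]{CJK2} is
\begin{equation}\label{eq:model}
 \fL=-(-\Delta)^\sigma,\qquad
 F(\ell)=\frac{(\ell^+)^{1+\gamma}}{1+\gamma},\qquad \gamma\in(0,1].
\end{equation}
It corresponds to the cost $\zeta^q/q$ of running the process at speed $\zeta$,
where $q=1+1/\gamma$. Assumptions (L), (A1), (A2) hold, and \eqref{eq:threshold}
becomes $q\leq\alpha/(2\sigma)$. Beyond this value uniqueness can fail. The
reason is the familiar one for time-changed processes
\cite{ES,Zanzotto,BDK}: a player at a zero of $b$ may either stay or leave.

\begin{proposition}\label{prop:example}
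Let $\fL$ and $F$ be given by \eqref{eq:model}, let $\alpha\in(2\sigma,1]$ and
$m_0=\delta_0$, and suppose that \eqref{eq:threshold} fails. Then there are
couplings satisfying {\rm(R)}, {\rm(A4)}, {\rm(A5)} for which \eqref{eq:mfg} has
at least two classical--very weak solutions.
\end{proposition}

\begin{proof}
Put $\kappa=\alpha/(1+\gamma)$ and $\beta=\gamma\kappa=\alpha-\kappa$. The failure
of \eqref{eq:threshold} means that $\beta<2\sigma$. Let $\theta(x)=|x|e^{-|x|}$
and $h=\theta^\kappa$. Then $h\in L^1(\X)$ and $\|h\|_\kappa<\infty$, so the Riesz
potential $g=-(-\Delta)^{-\sigma}h$ is bounded. A bounded function whose
fractional Laplacian has finite norm $\|\cdot\|_\kappa$ has finite norm
$\|\cdot\|_p$ for each $p\leq1$ with $p<\kappa+2\sigma$
\cite[Proposition~2.8]{Silvestre}. Hence $\|g\|_\alpha<\infty$, and $\fL g=h$
pointwise. Also $f=-F(h)=-\theta^\alpha/(1+\gamma)$ has $\|f\|_\alpha<\infty$.

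The constant couplings $\cF\equiv f$, $\cG\equiv g$ satisfy (R), (A4), (A5). The
function $u(t,x)=g(x)$ solves \eqref{eq:hjb}, and $b=F'(\fL u)=\theta^\beta$.
Since $b(0)=0$, one solution of \eqref{eq:fp} is $m\equiv\delta_0$.

For a second one, let $X$ be the stable process generated by $\fL$, with $X_0=0$,
and put $A_s=\int_0^s b(X_r)^{-1}dr$. The paths of $X$ are locally bounded, and
$E|X_r|^{-\beta}=Cr^{-\beta/(2\sigma)}$ is integrable at $r=0$. Thus
$s\leq A_s<\infty$ almost surely. The inverse of $A$ is a family of stopping
times $\tau_t\leq t$. Let $Z_t=X_{\tau_t}$. For
$\phi\in C_c^\infty(\Tb\times\X)$, It\^o's formula and the substitution $r=A_s$
give
\begin{align*}
 E\phi(t,Z_t)-\phi(0,0)
 &=E\int_0^{\tau_t}\big(b^{-1}\dt\phi+\fL\phi\big)(A_s,X_s)\,ds\\
 &=E\int_0^t\big(\dt\phi+b\fL\phi\big)(r,Z_r)\,dr.
\end{align*}
So the law of $Z_t$ is weakly continuous in $t$ and solves \eqref{eq:fp}. Almost
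surely $X_s\neq0$ for a.e.~$s$, and $A$ is absolutely continuous. Hence
$Z_t\neq0$ for a.e.~$t$, and this solution differs from the first.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

From now on we assume (L).

\subsection{L\'evy operators}
For $p\in(2\sigma,1]$ put $K_p=\frac{K}{p-2\sigma}+\nu(B_1^c)$. By (L),
\begin{equation}\label{eq:moment}
 \int_\X(r\wedge|z|)^p\,\nu(dz)\leq K_p\,r^{p-2\sigma}
 \quad\text{for $r\in(0,1]$.}
\end{equation}
Let $\nu_n$ be the restriction of $\nu$ to $\{|z|>1/n\}$, and let $\fL_n$ be the
corresponding operator. The measure $\nu_n$ is finite, so $\fL_n$ is bounded on
$C_b(\X)$. Since $\nu_n\leq\nu$, the estimates below hold for $\fL_n$ with the
same constants.

\begin{lemma}\label{lem:L}
Let $p\in(2\sigma,1]$ and $\|\phi\|_p<\infty$.
\begin{enumerate}
 \item We have $\|\fL\phi\|_\infty\leq K_p[\phi]_p$,
 $\ [\fL\phi]_{p-2\sigma}\leq2K_p[\phi]_p$, and
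 \begin{equation*}
  \|\fL\phi-\fL_n\phi\|_\infty\leq K_p\,n^{2\sigma-p}[\phi]_p.
 \end{equation*}
 \item If $\sup_k[\phi_k]_p<\infty$ and $\phi_k\to\phi$ pointwise (uniformly),
 then $\fL\phi_k\to\fL\phi$ pointwise (uniformly).
 \item The functions $\chi_R(x)=1\wedge(|x|/R)$ satisfy
 $\|\fL\chi_R\|_\infty\leq\omega(R):=\pair{\nu}{\chi_R}$, and $\omega(R)\to0$ as
 $R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), integrate the inequalities
\begin{equation*}
 |D_z\phi|\leq[\phi]_p(1\wedge|z|)^p,\qquad
 |D_hD_z\phi|\leq2[\phi]_p(1\wedge|h|\wedge|z|)^p
\end{equation*}
in $z$, and use \eqref{eq:moment} with $r=1$, $1\wedge|h|$, and $1/n$. Part (ii)
is dominated convergence, applied in the uniform case to
$\int\min\{2\|\phi_k-\phi\|_\infty,C(1\wedge|z|)^p\}\,\nu(dz)$. Part (iii) follows
from $|D_z\chi_R|\leq\chi_R(z)$ and dominated convergence.
\end{proof}

The lemma applies equally to functions of $(t,x)$. By (ii), $\fL\phi\in\Cbb$
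whenever $\phi\in\Cbb$ and $[\phi]_p<\infty$.

\subsection{Test functions}

\begin{lemma}\label{lem:test}
A very weak solution of \eqref{eq:fp} satisfies \eqref{eq:weak} for every
$\phi\in\Cbb$ such that $\dt\phi\in\Cb$ and $[\phi]_\alpha<\infty$ for some
$\alpha\in(2\sigma,1]$.
\end{lemma}

\begin{proof}
Extend $\phi$ by $\phi(0)$ for $t<0$ and by $\phi(T)$ for $t>T$. Mollify in
$(t,x)$ at scale $1/k$, and multiply by $\zeta(x/k)$, where
$\zeta\in C_c^\infty(\X)$ and $\zeta(0)=1$. The resulting test functions $\phi_k$
have $\|\phi_k\|_\alpha$ and $\|\dt\phi_k\|_\infty$ bounded in $k$. Moreover
$\phi_k\to\phi$ pointwise on $\Tb\times\X$, and $\dt\phi_k\to\dt\phi$ pointwise
on $\T\times\X$. By Lemma~\ref{lem:L}, $\fL\phi_k\to\fL\phi$ pointwise and
boundedly, so we may pass to the limit in \eqref{eq:weak}.
\end{proof}

\section{Proof of Theorem \ref{thm:mfg}---well-posedness}\label{sec:mfg}

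\subsection{The HJB equation}

\begin{lemma}\label{lem:comparison}
Let $F$ be continuous and non-decreasing, and let $u_1,u_2$ be classical
solutions of \eqref{eq:hjb} with bounded data $(f_1,g_1)$, $(f_2,g_2)$. If at
least one of $\fL u_1$, $\fL u_2$ is bounded, then
\begin{equation*}
 \|u_1-u_2\|_\infty\leq\|g_1-g_2\|_\infty+T\|f_1-f_2\|_\infty.
\end{equation*}
\end{lemma}

\begin{proof}
Let $w=u_1-u_2$, $A=2\|w\|_\infty$, and $\eta>0$. On $(0,T]\times\X$ consider
\begin{equation*}
 \Phi(t,x)=w(t,x)-(T-t)\|f_1-f_2\|_\infty-\frac\eta t-A\chi_R(x).
\end{equation*}
Since $\Phi(t,x)\leq\Phi(t,0)$ for $|x|\geq R$, the function $\Phi$ has a maximum
point. If $t<T$ at this point, then $\dt\Phi=0$ and
$\fL u_1\leq\fL u_2+A\omega(R)$ there. The equations then give
\begin{equation*}
 \frac{\eta}{T^2}\leq F(\fL u_1)-F(\fL u_2)
 \leq\sup_{|\ell|\leq N+A\omega(R)}\big(F(\ell+A\omega(R))-F(\ell)\big),
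\end{equation*}
where $N=\min_i\|\fL u_i\|_\infty$. This is impossible for large $R$, because
$\omega(R)\to0$. For such $R$ the maximum is therefore attained at $t=T$, and
$\Phi\leq\|g_1-g_2\|_\infty$. Let $R\to\infty$, then $\eta\to0$, and finally
exchange $u_1$ and $u_2$.
\end{proof}

\begin{proposition}\label{prop:hjb}
Assume {\rm(A1)}, let $\alpha\in(2\sigma,1]$, and put $\Lambda=K_\alpha M(1+T)$.
For each $(f,g)\in\cR$, problem \eqref{eq:hjb} has exactly one classical solution
$u$, and
\begin{equation}\label{eq:hjb-bounds}
 [u]_\alpha\leq M(1+T),\qquad\|\fL u\|_\infty\leq\Lambda,\qquad
 [\fL u]_{\alpha-2\sigma}\leq2\Lambda.
\end{equation}
The map $(f,g)\mapsto\fL u$ is continuous on $\cR$ for the supremum norms.
\end{proposition}

\begin{proof}
Let $\tilde F$ equal $F$ on $[-\Lambda,\Lambda]$ and be continued by constants
outside this interval. It is non-decreasing and globally Lipschitz. Since $f$ is
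uniformly continuous, it extends to an element of $C(\Tb,C_b(\X))$. By the
Picard--Lindel\"of theorem in $C_b(\X)$, there is $u_n\in C^1(\Tb,C_b(\X))$ with
\begin{equation*}
 -\dt u_n=\tilde F(\fL_nu_n)+f,\qquad u_n(T)=g.
\end{equation*}
A translate of $u_n$ solves the same equation with translated data.
Lemma~\ref{lem:comparison}, for $\tilde F$ and $\fL_n$, thus gives
$\|D_zu_n\|_\infty\leq\|D_zg\|_\infty+T\|D_zf\|_\infty$, and so
$[u_n]_\alpha\leq M(1+T)$.

By Lemma~\ref{lem:L}(i), both $\fL_nu_n$ and $\fL u_n$ take values in
$[-\Lambda,\Lambda]$, and their difference tends to zero uniformly. Hence $u_n$
is a classical solution of \eqref{eq:hjb} itself, with right-hand side
\begin{equation*}
 f_n=f+F(\fL_nu_n)-F(\fL u_n),\qquad\text{where }\|f_n-f\|_\infty\to0.
\end{equation*}
By Lemma~\ref{lem:comparison}, $u_n$ converges uniformly to some $u$. By
Lemma~\ref{lem:L}(ii), $\fL u_n\to\fL u$ uniformly, and then the equation shows
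that $\dt u_n$ converges uniformly too. So $u$ is a classical solution, and
\eqref{eq:hjb-bounds} follows from Lemma~\ref{lem:L}(i). As $\fL u$ is bounded,
Lemma~\ref{lem:comparison} gives uniqueness among all classical solutions.
Together with Lemma~\ref{lem:L}(ii), it also gives the continuous dependence.
\end{proof}

\subsection{Existence}
Fix $B\geq0$ and $m_0\in\PX$. Let $\cK$ be the set of those $m\in\CPX$ for which
\begin{equation*}
 \|m(t)-m(s)\|_0\leq BK_1|t-s|,\qquad
 \pair{m(t)}{\chi_R}\leq\pair{m_0}{\chi_R}+BT\omega(R)
\end{equation*}
for all $s,t\in\Tb$ and $R\geq1$. This set is convex and closed, and it contains
the constant function $m_0$. Since $\chi_R=1$ outside $B_R$, and the last bound
tends to zero as $R\to\infty$, the measures $m(t)$ with $m\in\cK$, $t\in\Tb$ form
a tight family. By the theorems of Prokhorov and Arzel\`a--Ascoli, $\cK$ is
compact.

\begin{lemma}\label{lem:approx}
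There are continuous maps $S_n:\{b\in\Cb:0\leq b\leq B\}\to\cK$ with the following
property. If $b_n\to b$ uniformly and $S_n(b_n)\to m$ along a subsequence, then
$m$ is a very weak solution of \eqref{eq:fp} with coefficient $b$.
\end{lemma}

\begin{proof}
Let $\lambda=\nu_n(\X)$, and consider the linear equation
\begin{equation*}
 \dt\mu=\fL_n^*(b\mu)=\nu_n*(b\mu)-\lambda b\mu,\qquad\mu(0)=m_0,
\end{equation*}
in $\Mb$ with the total variation norm. The operators on the right have norm at
most $2\lambda B$ and are strongly continuous in $t\in\T$. Picard iteration gives
a unique solution $\mu=S_n(b)$, and by Gronwall's lemma it depends continuously
on $b$. The total mass of $\mu$ is constant. Also $\mu\geq0$, because
$\tilde\mu=e^{\lambda Bt}\mu$ solves
$\dt\tilde\mu=\nu_n*(b\tilde\mu)+\lambda(B-b)\tilde\mu$, whose Picard iterates
are non-negative.

Now $\mu$ satisfies \eqref{eq:weak} with $\fL_n$ in place of $\fL$, for all
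$\phi\in C^1(\Tb,C_b(\X))$. Taking time-independent $\phi$ with
$\|\phi\|_1\leq1$, and then $\phi=\chi_R$, we find from Lemma~\ref{lem:L} that
$\mu\in\cK$. Finally, if $b_n\to b$ uniformly and
$\phi\in C_c^\infty(\Tb\times\X)$, then $b_n\fL_n\phi\to b\fL\phi\in\Cb$
uniformly. So \eqref{eq:weak} holds in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mfg}\,{\rm(i)}]
Take $B=\max_{|\ell|\leq\Lambda}F'(\ell)$. For $m\in\cK$, let $u_m$ solve
\eqref{eq:hjb} with data $\big(\cF(m),\cG(m(T))\big)$, and put
$b_m=F'(\fL u_m)$. By (R), (A4), and Proposition~\ref{prop:hjb}, we have
$0\leq b_m\leq B$, and $m\mapsto b_m$ is continuous from $\cK$ to $\Cb$. Since
$\cK$ is a compact convex subset of a normed space, Schauder's theorem provides
$m_n\in\cK$ with $m_n=S_n(b_{m_n})$. Along a subsequence $m_n\to m$ in $\cK$, and
then $b_{m_n}\to b_m$ uniformly. By Lemma~\ref{lem:approx}, $(u_m,m)$ solves
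\eqref{eq:mfg}.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:mfg}\,{\rm(ii)}]
Let $(u_1,m_1)$ and $(u_2,m_2)$ be two solutions. Write $f_i=\cF(m_i)$,
$g_i=\cG(m_i(T))$, and $\ell_i=\fL u_i$. By (R) and Proposition~\ref{prop:hjb},
both $u_i$ satisfy \eqref{eq:hjb-bounds}. Lemma~\ref{lem:test} therefore lets us
test the equations for $m_1$ and $m_2$ with $u_1-u_2$. Subtracting the results,
and using the HJB equations, we get
\begin{align*}
 &\pair{m_1(T)-m_2(T)}{g_1-g_2}+\int_0^T\pair{m_1-m_2}{f_1-f_2}\,dt\\
 &\qquad=\int_0^T\Big(\pair{m_1}{E(\ell_1,\ell_2)}
  +\pair{m_2}{E(\ell_2,\ell_1)}\Big)\,dt,
\end{align*}
where $E(a,a')=F(a')-F(a)-F'(a)(a'-a)$. The left-hand side is non-positive by
(A5), and $E\geq0$ by (A2). Hence $E(\ell_2,\ell_1)=0$ almost everywhere for the
measure $m_2(t,dx)\,dt$. If $E(a,a')=0$, then $a'$ minimizes $E(a,\cdot)$, so
$F'(a')=F'(a)$. It follows that $F'(\ell_2)=F'(\ell_1)$ almost everywhere for the
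same measure.

Thus $m_1$ and $m_2$ both solve \eqref{eq:fp} with $b=F'(\ell_1)$. By
\eqref{eq:hjb-bounds} and (A1), this coefficient satisfies (B) with
$\beta=\gamma(\alpha-2\sigma)$, and $\beta\geq2\sigma$ by \eqref{eq:threshold}.
Theorem~\ref{thm:fp} gives $m_1=m_2$. Then $u_1=u_2$ by
Proposition~\ref{prop:hjb}.
\end{proof}

\section{Proof of Theorem \ref{thm:fp}---the degenerate FP equation}
\label{sec:fp}

A solution exists by Lemma~\ref{lem:approx} with $b_n=b$, since $\cK$ is compact.
For uniqueness, let $\mu$ be the difference of two solutions. The total variation
of $\mu(t)$ is at most $2$. For $\epsilon\in(0,1)$ let
$\rho_\epsilon=\epsilon^{-d}\rho(\cdot/\epsilon)$, where
$\rho\in C_c^\infty(B_1)$ is a probability density. Steps 1 and 2 settle the case
$\beta>2\sigma$, which is all that the theorems of \cite{CJK2} require.

\step{1}{An equation for the integrated flux}
Define
\begin{equation*}
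 v(t,x)=\int_0^t\!\int_\X\rho_\epsilon(x-y)\,b(\tau,y)\,\mu(\tau,dy)\,d\tau.
\end{equation*}
For fixed $\epsilon$, the function $v$ is Lipschitz in $t$, and $v(t)$ and
$\nabla v(t)$ are bounded in $L^1\cap L^\infty$ uniformly in $t$. We use
\eqref{eq:weak} with the test function $\phi(y)=\rho_\epsilon(x-y)$. Since
$D_z\phi(y)=\rho_\epsilon(x-z-y)-\rho_\epsilon(x-y)$, Fubini's theorem gives
\begin{equation}\label{eq:potential}
 \rho_\epsilon*\mu(t)=\fL^*v(t).
\end{equation}
Hence $\dt v=\rho_\epsilon*(b\mu)$ can be written as
\begin{equation}\label{eq:v}
 \dt v=b\,\fL^*v+r,\qquad v(0)=0,
\end{equation}
where $r(t,x)=\int\rho_\epsilon(x-y)\big(b(t,y)-b(t,x)\big)\,\mu(t,dy)$. Only
points with $|x-y|<\epsilon$ contribute, so
$\|r(t)\|_{L^1}\leq2[b]_\beta\,\epsilon^\beta$.

\step{2}{The $L^1$ estimate}
Let $\beta>2\sigma$. Then $\fL b$ is bounded by Lemma~\ref{lem:L}(i). The
inequality $\sgn(a)(a'-a)\leq|a'|-|a|$ shows that $\sgn(v)\fL^*v\leq\fL^*|v|$.
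Since $b\geq0$, equation \eqref{eq:v} implies, for every $x$ and a.e.~$t$,
\begin{equation*}
 \dt|v|\leq b\,\fL^*|v|+|r|.
\end{equation*}
We have $\int b\,D_{-z}|v|\,dx=\int|v|\,D_zb\,dx$ for every $z$. Integrating
against $\nu$, we obtain $\int b\,\fL^*|v|\,dx=\int|v|\,\fL b\,dx$. Here Fubini's
theorem applies because $\|D_{-z}v(t)\|_{L^1}\leq C_\epsilon(1\wedge|z|)$ and
$|D_zb|\leq[b]_\beta(1\wedge|z|)^\beta$. Therefore
\begin{equation*}
 \|v(t)\|_{L^1}\leq\|\fL b\|_\infty\int_0^t\|v(\tau)\|_{L^1}\,d\tau
 +2T[b]_\beta\,\epsilon^\beta,
\end{equation*}
and Gronwall's lemma yields
\begin{equation*}
 \|v(t)\|_{L^1}\leq2T[b]_\beta\,\epsilon^\beta\,e^{t\|\fL b\|_\infty}\to0
 \quad\text{as $\epsilon\to0$.}
\end{equation*}
By \eqref{eq:potential}, for every $\varphi\in C_c^\infty(\X)$,
\begin{equation}\label{eq:conclusion}
 \pair{\mu(t)}{\varphi}
 =\lim_{\epsilon\to0}\int_\X\varphi\,\fL^*v(t)\,dx
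 =\lim_{\epsilon\to0}\int_\X v(t)\,\fL\varphi\,dx=0.
\end{equation}
Thus $\mu=0$.

\step{3}{The borderline case}
Let $\beta=2\sigma$, and put $c(t)=\rho_\epsilon*b(t)\geq0$. Then
$\|b-c\|_\infty\leq[b]_\beta\,\epsilon^\beta$. By \eqref{eq:potential} and
\eqref{eq:v},
\begin{equation*}
 \dt v=c\,\fL^*v+\tilde r,\qquad
 \tilde r=r+(b-c)\,(\rho_\epsilon*\mu),\qquad
 \|\tilde r(t)\|_{L^1}\leq4[b]_\beta\,\epsilon^\beta.
\end{equation*}
We have $[c]_\beta\leq[b]_\beta$ and
$\|\nabla c\|_\infty\leq C\epsilon^{\beta-1}$. Using the first bound for
$|z|\geq\epsilon$ and the second for $|z|<\epsilon$, we get
$[c]_p\leq C\epsilon^{\beta-p}$ for $p\in(\beta,1]$, with $C$ independent of $p$
and $\epsilon$. For small $\epsilon$ choose $p=2\sigma+1/|\log\epsilon|$.
Lemma~\ref{lem:L}(i) gives
\begin{equation*}
 \|\fL c\|_\infty\leq eC\big(K|\log\epsilon|+\nu(B_1^c)\big)
 \leq C_0|\log\epsilon|,
\end{equation*}
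where $C_0>0$ depends only on $[b]_\beta$, $\rho$, $K$, and $\nu$. Step~2, with
$c$ and $\tilde r$ in place of $b$ and $r$, now shows that
\begin{equation*}
 \|v(t)\|_{L^1}\leq4T[b]_\beta\,\epsilon^{2\sigma-C_0t}.
\end{equation*}
So \eqref{eq:conclusion} holds, and $\mu(t)=0$, for $t\leq\sigma/C_0$. We restart
the argument from this time with the same $C_0$, and reach $T$ in finitely many
steps.\qed

\end{document}
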